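\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\def\BB{\mathcal B}
\def\GG{\mathcal G}
\def\NN{\mathcal N}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\eps{\varepsilon}
\def\ph{\varphi}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\title[Addition chains and expansions]{Addition chains and the number of expansions in noninteger bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 11B85, 37B10}
\keywords{Noninteger base, beta-expansion, multiple expansions, addition chain, Thue--Morse sequence, Komornik--Loreti constant}

\begin{document}

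\begin{abstract}
In a noninteger base $1<q<2$ a real number may have several expansions with the digits $0$ and $1$. We determine which finite sets of integers can be the set of all finite numbers of expansions occurring in one base: they are exactly the addition chains. We also prove that the set $\BB_k$ of bases in which some number has exactly $k$ expansions is not closed for any $k\ge 3$. These results answer questions of Baker and Sidorov and of Komornik and Kong.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Given a base $1<q<2$, every real number $0\le x\le 1/(q-1)$ has at least one \emph{expansion}, i.e., a sequence $U=U_0U_1\cdots$ of zeroes and ones satisfying
\begin{equation*}
\pi(U):=\sum_{i=0}^{\infty}\frac{U_i}{q^{i+1}}=x.
\end{equation*}
Almost every $x$ has a continuum of expansions \cite{S1}, and below the golden ratio this holds for all $0<x<1/(q-1)$, see \cite{EJK}. On the other hand, Erd\H os, Horv\'ath and Jo\'o \cite{EHJ}, \cite{EJ} found that every finite or countable number of expansions occurs in a suitable base.

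Let $\NN(q)$ be the set of cardinals $k\ge 1$ such that some $x$ has exactly $k$ expansions in base $q$. Sidorov \cite{S2} began the study of the sets
\begin{equation*}
\BB_k:=\set{q\in(1,2)\ :\ k\in\NN(q)},\qquad k=2,3,\ldots,\aleph_0.
\end{equation*}
He proved that for finite $k$ the set $\BB_k$ lies in $\BB_2$ and contains a left neighborhood of $2$; explicit intervals were found by Baker and Bender \cite{BB}. Baker and Sidorov \cite{BS} showed that the smallest element $q\approx 1.71064$ of $\BB_2$ belongs to none of $\BB_3,\BB_4,\ldots$, while the next element $q\approx 1.75488$ belongs to all of them. They asked about the topology of these sets, and whether they are nested according to the Sharkovski\u{\i} ordering. Zou and Kong \cite{ZK} proved that $\BB_{\aleph_0}$ is not closed. Komornik and Kong \cite{KK} proved that $\BB_2$ is closed in $(1,2)$, and asked whether the same is true of $\BB_3,\BB_4,\ldots .$

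For some other self-similar sets with overlaps the finite numbers of codings are known to be the powers of two, see Kong and Yao \cite{KY}. The possible numbers of representations by subsums of an arbitrary series are the subject of \cite[Problem 29]{GP}.

In this paper we determine all finite patterns that can occur in $\NN(q)$. A set $S$ of positive integers is called an \emph{addition chain} if $1\in S$ and every other element of $S$ is the sum of two, not necessarily distinct, elements of $S$. We denote by $q_{KL}\approx 1.78723$ the Komornik--Loreti constant \cite{KL}, defined by $\sum_{i\ge 1}t_iq_{KL}^{-i}=1$, where $t_0t_1\cdots=01101001\cdots$ is the Thue--Morse sequence. We prove the following theorem.

\begin{theorem}\label{t11}
Let $S$ be a finite set of positive integers.
\smallskip

(a) There exists a base $1<q<2$ such that $S$ is the set of finite elements of $\NN(q)$ if and only if $S$ is an addition chain.
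\smallskip

(b) If $S\ne\set{1}$ is an addition chain, then every right neighborhood of $q_{KL}$ contains a continuum of bases satisfying
\begin{equation}\label{11}
\NN(q)=S\cup\set{2^{\aleph_0}}.
\end{equation}

(c) If $S\ne\set{1}$ is an addition chain, then some sequence of bases satisfying \eqref{11} converges to a base $q'$ with $\NN(q')=\set{1,2,2^{\aleph_0}}$.
\end{theorem}

The constant $q_{KL}$ in (b) cannot be lowered, because $\BB_2\cap(1,q_{KL})$ is countable \cite{S2}. We do not know whether (a) extends to infinite sets. The theorem settles both the nesting question and the closedness question:

\begin{corollary}\label{c12}
Let $k,k'\ge 2$ be integers.
\smallskip

(a) We have $\BB_k\subset\BB_{k'}$ if and only if $k'=2$ or $k'=k$. Furthermore, $\BB_k\not\subset\BB_{\aleph_0}$.
\smallskip

(b) If $k\ge 3$, then $\BB_k$ is not closed in $(1,2)$.
\end{corollary}

Indeed, every addition chain containing $k$ contains $2$, while for $k'\notin\set{2,k}$ the set $\set{1,\ldots,k}\setminus\set{k'}$ is an addition chain containing $k$. Part (b) follows from Theorem \ref{t11} (c) with $S=\set{1,\ldots,k}$.

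The main difficulty is to rule out unwanted numbers of expansions for all $x$ at once. In Section \ref{s2} we decompose expansions into Thue--Morse blocks. In Section \ref{s3} we construct bases in which all relevant coincidences between expansions are multiples of a single power series. In Section \ref{s4} we encode an addition chain in the coefficients of this series, and in Section \ref{s5} we count the expansions in the resulting bases.

\section{Some results on Thue--Morse blocks}\label{s2}

Sequences are indexed from zero and compared lexicographically, and $\sigma$ denotes the shift. A sequence of zeroes and ones is called \emph{binary}. Its \emph{reflection} $\overline{U}$ is obtained by exchanging the two digits. Since $\pi(\overline U)=\frac{1}{q-1}-\pi(U)$, reflection preserves the number of expansions.

The numbers $\pi(\sigma^iU)$ are the \emph{remainders} of $U$. We say that $U$ \emph{branches} at $i$ if
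\begin{equation*}
\pi(\sigma^iU)\in\Sigma:=\Bigl[\frac 1q,\frac{1}{q(q-1)}\Bigr].
\end{equation*}
Equivalently, $\pi(U)$ has another expansion which first differs from $U$ at the index $i$. A sequence that never branches is \emph{univoque}. A number is called \emph{thin} if it has fewer than $2^{\aleph_0}$ expansions. All remainders of the expansions of a thin number are thin.

We start with the branching argument of Sidorov, see \cite{S2}, \cite{BS}.

\begin{lemma}\label{l21}\mbox{}

(a) The finite elements of $\NN(q)$ form an addition chain.
\smallskip

(b) Every initial word of an expansion of a thin number $x$ can be continued to an expansion of $x$ ending with a univoque sequence.
\end{lemma}

\begin{proof}
(a) The number $0$ has a unique expansion. If $x$ has $k\ge 2$ expansions and $x'$ is the remainder at the first branching, then $k$ is the sum of the numbers of expansions of $qx'$ and $qx'-1$.

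(b) Otherwise the expansions of $x$ beginning with this word would form a nonempty compact set without isolated points.
\end{proof}

Let $\theta$ be the substitution $0\mapsto 01$, $1\mapsto 10$. We fix an integer $j\ge 3$ and we put $\ell:=2^j$ and $\Theta:=\theta^j$, so that $\Theta(0)=t_0\cdots t_{\ell-1}$. Expansions $U$ will be identified with the series $\sum U_iz^i$. The sequences $c$ to which we apply $\Theta$ will be identified with the series $\sum c_iw^i$, where $w:=z^{\ell}$. Setting
\begin{equation*}
T(z):=\sum_{i<\ell}t_iz^i\quad\text{and}\quad
\tau(z):=\sum_{i<\ell}(1-2t_i)z^i=\prod_{i<j}\bigl(1-z^{2^i}\bigr)
\end{equation*}
we have
\begin{equation}\label{21}
\Theta(c)=\frac{T(z)}{1-w}+\tau(z)c(w).
\end{equation}
We use this formula to define $\Theta(c)$ and $\ph(c):=\pi(\Theta(c))$ for every bounded integer sequence $c$.

We will evaluate our series at points $0.55\le z\le 0.57$, so that $w<0.012$. We write $\ord d$ for the lowest exponent of a nonzero Laurent series $d$. If $d(w)$ has integer coefficients of modulus at most $10$, then
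\begin{equation}\label{22}
|d(w)|\ge \tfrac12 w^{\ord d},\quad\text{and $d(w)$ has the sign of its lowest coefficient.}
\end{equation}

As in \cite{EHJ} and \cite{EJ}, we specify a base by prescribing a representation of $1$.

\begin{definition}
A \emph{key sequence} is a sequence $a$ with terms in $\set{-1,0,1,2}$ that begins with $01^{13}0$. We associate with it the series $F_a(z):=\Theta(a)-1$.
\end{definition}

\begin{lemma}\label{l22}
For every key sequence $a$ we have $F_a'>1$ on $[0.55,0.57]$, and $F_a$ has a unique zero $1/q_a$ in this interval. The map $a\mapsto q_a$ is continuous and injective. Furthermore, $q_a>q_{KL}$, and $q_a\to q_{KL}$ uniformly in $a$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Since $a$ begins with $01$, we have
\begin{equation*}
F_a(z)=-1+z+z^2+z^4+z^7+z^8+z^{11}+z^{13}+z^{14}+\cdots,
\end{equation*}
where the omitted terms have degree at least $16$ and coefficients in $[-1,2]$. Hence $F_a(0.55)<0<F_a(0.57)$ and $F_a'>1$. The continuity follows from this bound on the derivative, and the injectivity from \eqref{21}--\eqref{22}.

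The same estimates hold for the Thue--Morse sequence $t=\Theta(t)$, and the zero of $F_t$ is $1/q_{KL}$. Since $a>t$, the difference $F_a-F_t=\tau\cdot(a-t)$ is positive on our interval, and it tends to zero uniformly as $j\to\infty$.
\end{proof}

In the rest of this section $q=q_a$ for a key sequence $a$, so that $\ph(a)=1/q$. For $0\le i\le j$ and for binary sequences $c$ we put
\begin{equation*}
\ph_i(c):=\pi(\theta^i(c))\quad\text{and}\quad J_i:=[\ph_i(0^{\infty}),\ph_i(1^{\infty})].
\end{equation*}
A binary sequence is called \emph{regular} if it is eventually periodic or if it ends with $\Theta(c)$ for some binary $c$. The next lemma is a version of the block decomposition of Glendinning and Sidorov \cite{GS}.

\begin{lemma}\label{l23}
Let $0\le i\le j$.
\smallskip

(a) Every $x\in J_i\setminus\Sigma$ has an expansion beginning with $\theta^i(0)$ or $\theta^i(1)$, followed by a remainder in $J_i$.
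\smallskip

(b) The interval $J_i$ contains $\Sigma$ and every number having an expansion that begins with $\theta^i(0)1$ or $\theta^i(1)0$.
\smallskip

(c) If $c$ is binary, then $\Theta(c)$ branches only at multiples of $\ell$. It branches at $p\ell$ if and only if either $c_p=0$ and $\sigma^pc\ge a$, or $c_p=1$ and $\sigma^p\overline c\ge a$.
\smallskip

(d) Every univoque sequence is regular.
\smallskip

(e) A sequence branches at the first index of every occurrence of $0111$ or $1000$.
\end{lemma}

\begin{proof}
By \eqref{21}, applied with $i$ in place of $j$, the value $\ph_i(c)$ increases with each digit of $c$. Using also \eqref{22} we obtain
\begin{equation}\label{23}
\ph_i(0^{\infty})\le\ph(0^{\infty})<\ph(a)=\frac1q<\ph(01^{\infty})\le\ph_i(01^{\infty}).
\end{equation}
Since $\Sigma$ and $J_i$ are invariant under reflection, we treat only one of two symmetric cases in each part.
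\smallskip

(a) If $x<1/q$, then $\ph_i(00^{\infty})\le x\le\ph_i(01^{\infty})$, so that the remainder after $\theta^i(0)$ belongs to $J_i$.
\smallskip

(b) The inclusion $\Sigma\subset J_i$ follows from \eqref{23}. If an expansion of $x$ begins with $\theta^i(0)1$, then $x\le\max\Sigma$ because the first digit is zero. The remainder after $\theta^i(0)$ is at least $1/q>\ph_i(0^{\infty})$, whence $x\ge\ph_i(0^{\infty})$.
\smallskip

(c) An index not divisible by $\ell$ is an odd multiple of $2^{i-1}$ for some $1\le i\le j$. If the digit at this index is zero, then the corresponding tail has the form $\theta^{i-1}(0)\theta^i(c')$. Its value is at most
\begin{equation*}
\pi\bigl(\theta^{i-1}(0)\theta^i(1^{\infty})\bigr)=\ph_i(0^{\infty})<1/q.
\end{equation*}
If $c_p=0$, then $\ph(\sigma^pc)\in\Sigma$ is equivalent to $\ph(\sigma^pc)\ge\ph(a)$, and hence to $\sigma^pc\ge a$ by \eqref{22}.
\smallskip

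(d) By (a), a univoque sequence with value in $J_i$ has the form $\theta^i(c)$. If $c$ is not eventually periodic, then it contains $011$ or $100$. If moreover $i<j$, then some remainder belongs to $J_{i+1}$ by (b). Since $J_0=[0,1/(q-1)]$, we conclude by induction.
\smallskip

(e) Since $1/q\ge 0.55$, we have $q^{-2}+q^{-3}+q^{-4}>q^{-1}$.
\end{proof}

\section{Typical bases}\label{s3}

In this section we fix a finite set $D$ of positive integers. A nonzero Laurent polynomial in $w$ is called a \emph{$D$-polynomial} if its nonzero coefficients are $\pm1$ and the distance between any two of its exponents belongs to $D$. A nonzero Laurent series $R$ with integer coefficients is a $D$-polynomial if and only if
\begin{equation}\label{31}
|R_i|+|R_{i-g}|\le 1\quad\text{for all $i$ and all positive integers $g\notin D$.}
\end{equation}

Let $(g_k)_{k\ge1}$ be a sequence of positive integers outside $D$, in which each such integer occurs infinitely often. Let $(r_k)$ be integers with $r_1\ge 15$, $r_{k+1}\ge 10r_k$ and $r_k\ge g_k$. We fix a key sequence $a^0$ whose terms at the indices $r_k$ and $r_k+g_k$ are $0$ or $1$, and we consider the key sequences
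\begin{equation}\label{32}
a^{\xi}:=a^0+\sum_{k=1}^{\infty}w^{r_k}(\xi_k+\xi_k'w^{g_k}),\qquad \xi_k,\xi_k'\in\set{-1,0,1}.
\end{equation}
The parameters $\xi=(\xi_k,\xi'_k)_{k\ge1}$ form a Cantor space $\Xi$. We write $F_{\xi}$ and $q_{\xi}$ for the corresponding series and bases, and we put $\lam_{\xi}:=1/q_{\xi}$.

\begin{definition}
A parameter $\xi$ is \emph{typical} if it has the following two properties.
\begin{itemize}
\item[(T1)] For each positive integer $g\notin D$ and each sign there are infinitely many $k$ with $(g_k,\xi_k,\xi_k')=(g,1,\pm1)$.
\item[(T2)] If $U=0\cdots$ and $V=1\cdots$ are regular expansions of the same number in base $q_{\xi}$, then $U-V=Q(w)F_{\xi}(z)$ for a $D$-polynomial $Q$ with lowest term $1$.
\end{itemize}
\end{definition}

In order to show that typical parameters exist we need two estimates. The second one is an easy case of the transversality property of Solomyak \cite{So}.

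\begin{lemma}\label{l31}
Let $0.55\le z\le 0.57$.
\smallskip

(a) Let $C_1,C_2$ be power series with integer coefficients of modulus at most $2$, and let $\kappa_1,\kappa_2\ge0$ be integers. If the series
\begin{equation*}
H=\tau(z)\bigl(z^{\kappa_1}C_1(w)+z^{\kappa_2}C_2(w)\bigr)
\end{equation*}
is nonzero, then $|H(z)|\ge\tau(z)z^{\ord H}/20$.
\smallskip

(b) If a power series $G$ has coefficients in $\set{0,\pm1}$ and $G(0)\ne0$, then $z$ is not a multiple zero of $G$.
\end{lemma}

\begin{proof}
(a) If $\kappa_1\equiv\kappa_2\pmod{\ell}$, then we apply \eqref{22}. Otherwise $H/(\tau z^{\ord H})$ begins with $k+k'z^r$, where $0<r<\ell$, $1\le|k|\le2$ and $|k'|\le 2$. We have
\begin{equation*}
|k+k'z^r|\ge\min\set{1-z,\ 2z-1,\ 1-2z^2}\ge 0.1,
\end{equation*}
and the sum of the other terms has modulus at most $4w/(1-w)<0.05$.

(b) We have $|3G(z)-zG'(z)|\ge 3-2z-z^2-z^4/(1-z)^2>0$.
\end{proof}

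\begin{lemma}\label{l32}
The typical parameters form a residual subset of $\Xi$.
\end{lemma}

\begin{proof}
Property (T1) defines a dense $G_{\delta}$ set. We establish (T2) in four steps.
\medskip

\emph{First step: reduction to an open set of parameters.} By a \emph{class} we mean either a set consisting of one eventually periodic sequence, or the set of all sequences $\omega\Theta(c)$, where $\omega$ is a fixed nonempty word and $c$ is binary. There are countably many classes, they are compact, and they cover the regular sequences.

Choose a class with first digit $0$ and a class with first digit $1$, and let $\GG$ be the set of differences $U-V$ of their elements. The set
\begin{equation*}
\Xi_{\GG}:=\set{\xi\ :\ G(\lam_{\xi})=0\text{ for some }G\in\GG}
\end{equation*}
is closed, so that its boundary is nowhere dense. It is therefore enough to prove the following assertion: if $\xi^*$ belongs to an open set $\Omega\subset\Xi_{\GG}$, then every $G\in\GG$ vanishing at $\lam_{\xi^*}$ has the form required in (T2).

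Lemma \ref{l31} (a) applies to $G_1-G_2+G_3-G_4$ for any four elements of $\GG$. In particular, for $\xi\in\Omega$ there is exactly one $G_{\xi}\in\GG$ vanishing at $\lam_{\xi}$. By compactness it depends continuously on $\xi$. Hence the function
\begin{equation*}
\rho_{\xi}:=G_{\xi}'(\lam_{\xi})/F_{\xi}'(\lam_{\xi})
\end{equation*}
is continuous on $\Omega$, and it does not vanish by Lemma \ref{l31} (b).
\medskip

\emph{Second step: changing one pair of digits.} Fix $\xi\in\Omega$ and $g\notin D$. We omit the subscript $\xi$ and we put $\Lam:=\lam^{\ell}$. Let $k\to\infty$ through the indices satisfying $g_k=g$, and write $r:=r_k$. Change the $k$th pair of $\xi$ arbitrarily, and indicate the new objects by a tilde. For large $k$ the new parameter lies in $\Omega$, and
\begin{equation*}
\tilde F-F=\tau(z)w^rh(w),\qquad h=h_0+h_1w^g,\qquad |h_0|,|h_1|\le 2.
\end{equation*}
Since $F'>1$, the difference $\tilde\lam-\lam$ is exponentially small in $r$. Hence $(\tilde\lam/\lam)^{r\ell}\to1$, and therefore $\tilde\lam-\lam=O(\Lam^r)$. Taylor's formula now gives
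\begin{equation}\label{33}
\tilde\lam-\lam=-\frac{\tau(\lam)\Lam^rh(\Lam)}{F'(\lam)}+O(r\Lam^{2r}).
\end{equation}
We have $(\tilde G-G)(\tilde\lam)=-G(\tilde\lam)=O(\Lam^r)$, so that Lemma \ref{l31} (a) yields
\begin{equation}\label{34}
\ord(\tilde G-G)\ge r\ell-O(1).
\end{equation}
Consequently the derivative of $\tilde G-G$ is $O(r\Lam^r)$ between $\lam$ and $\tilde\lam$, and we deduce from \eqref{33} that
\begin{equation}\label{35}
(\tilde G-G)(\lam)=\rho\,\tau(\lam)\Lam^rh(\Lam)+O(r\Lam^{2r}).
\end{equation}

\emph{Third step: construction of the multiplier.} Let $G_-,G_0,G_+$ be obtained by giving $\xi_k$ the values $-1,0,1$. By \eqref{35} and Lemma \ref{l31} (a), for large $k$ we have
\begin{equation*}
\ord(G_+-2G_0+G_-)\ge 3r\ell/2\quad\text{and}\quad\ord(G_+-G_0)\le r\ell+O(1).
\end{equation*}
Three binary digits in arithmetic progression are equal. These two orders would therefore coincide if one of our classes were a one-point set, or if the lengths of their two words $\omega$ were incongruent modulo $\ell$. Hence neither case occurs, and by \eqref{21} we may write
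\begin{equation*}
G_{\xi}=G_*+z^{\kappa}\tau(z)\Gamma_{\xi}(w).
\end{equation*}
Here $G_*$ and $0\le\kappa<\ell$ depend only on $\GG$, and $\Gamma_{\xi}$ has coefficients in $\set{0,\pm1}$.

One of the choices $h=\pm1$ is available for each $k$. The corresponding Laurent series $\pm w^{-r}(\tilde\Gamma-\Gamma)$ have coefficients of modulus at most $2$, and their orders are bounded from below by \eqref{34}. A subsequence converges coefficientwise to a Laurent series $R$, and \eqref{35} shows that
\begin{equation}\label{36}
R(\Lam)=\lam^{-\kappa}\rho.
\end{equation}
By \eqref{22} this equation determines $R$, so that $R$ does not depend on $g$. For an arbitrary $h$ the series $\tilde\Gamma-\Gamma-w^rhR$ has coefficients of modulus at most $10$, and its value at $\Lam$ is $O(r\Lam^{2r})$. Applying \eqref{22} again we get
\begin{equation}\label{37}
\ord(\tilde\Gamma-\Gamma-w^rhR)\ge 3r/2
\end{equation}
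for large $k$, the order being taken in $w$. For a fixed $i$ and for large $k$ it follows that
\begin{equation*}
\Gamma_{r+i}+h_0R_i+h_1R_{i-g}\in\set{0,\pm1}.
\end{equation*}
Here $h_0$ and $h_1$ run independently over three consecutive integers. This implies \eqref{31}, so that $R=R_{\xi}$ is a $D$-polynomial.

The right side of \eqref{36} is continuous and nonzero on $\Omega$. Hence $\ord R_{\xi}$ is bounded near $\xi^*$, which leaves only finitely many possibilities for $R_{\xi}$. They take different values at $\lam_{\xi^*}^{\ell}$ by \eqref{22}. After shrinking $\Omega$ around $\xi^*$ we may thus assume that $R$ does not depend on $\xi$.
\medskip

\emph{Fourth step: the identity.} Put $H_{\xi}:=G_{\xi}-z^{\kappa}R(w)F_{\xi}$. We show by induction on $i$ that $H_{\xi}^{(i)}(\lam_{\xi})=0$ for all $\xi\in\Omega$. This is clear for $i=0$. Assume it for some $i$, and change $\xi$ as above with $h=\pm1$. The series
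\begin{equation*}
\tilde H-H=z^{\kappa}\tau(z)(\tilde\Gamma-\Gamma-w^rhR)
\end{equation*}
has bounded coefficients, and its order in $z$ is at least $3r\ell/2$ by \eqref{37}. Therefore
\begin{equation*}
0=\tilde H^{(i)}(\tilde\lam)=H^{(i)}(\tilde\lam)+o(\Lam^r)=H^{(i+1)}(\lam)(\tilde\lam-\lam)+o(\Lam^r).
\end{equation*}
In view of \eqref{33} this forces $H^{(i+1)}(\lam)=0$.

Since $H_{\xi}$ is analytic for $0<|z|<1$, it vanishes identically. Finally, $G_{\xi}$ and $F_{\xi}$ both have the constant term $-1$. Hence $\kappa=0$ and the lowest term of $R$ is $1$.
\end{proof}

\section{Bases associated with a forest}\label{s4}

By a \emph{forest} we mean a nonempty finite family of finite rooted trees in which every vertex has no child, or only a \emph{first} child, or a first and a \emph{second} child. We number the vertices $1,\ldots,m$, tree after tree. In each tree we list the root, then the subtree of its first child, and then the subtree of its second child, recursively. The vertex $v$ and its descendants then form an interval $[v,v^*]$, and the first child of $v$, if it exists, is $v+1$. The \emph{weight} of $v$ is the number $v^*-v+2$.

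\begin{lemma}\label{l41}
If $S\ne\set{1}$ is a finite addition chain, then $S\setminus\set{1}$ is the set of weights of some forest.
\end{lemma}

\begin{proof}
Let $\mathcal T_1$ be empty. For each other $k\in S$ write $k=k'+k''$ with $k'\ge k''$ in $S$, and let $\mathcal T_k$ consist of a root with first subtree $\mathcal T_{k'}$ and second subtree $\mathcal T_{k''}$. By induction, $\mathcal T_k$ has $k-1$ vertices and all its weights lie in $S$. These trees form the required forest.
\end{proof}

\begin{example}
A root with two childless children has the weights $4,2,2$. It will lead to bases in $\BB_4\setminus\BB_3$. Putting a new root above it we obtain the addition chain $\set{1,2,4,5}$.
\end{example}

We now fix a forest. For two vertices $e<u$ we define $\eta(e,u)$ as follows.
\begin{itemize}
\item $\eta(e,u):=1$ if $u$ is reached from $e$ by steps to first children only.
\item $\eta(e,u):=-1$ if $u$ is the second child of $e$, or is reached from that child by steps to first children only.
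\item $\eta(e,u):=0$ in all other cases.
\end{itemize}
We put $\delta(e,u):=1$ if $u=e+1$ and $u$ is not a root, and $\delta(e,u):=0$ otherwise. We also introduce signs $\eps_u$: roots have the sign $1$, a first child has the sign of its parent, and a second child has the opposite sign.

Next we set
\begin{equation*}
L:=2m+40,\qquad i_u:=13+2u,\qquad n_u:=10^{m+1-u}L,\qquad K:=10n_1
\end{equation*}
and $A:=w^2+w^4+\cdots+w^{12}$.

\begin{definition}
A polynomial $b^0$ with coefficients in $\set{0,\pm1}$ is an \emph{initial polynomial} if it satisfies the following conditions.
\begin{itemize}
\item[(i)] $b^0\equiv A-w^K\pmod{w^{K+1}}$.
\item[(ii)] For each $u$ the coefficients of $(1-w^{n_u})b^0$ lie in $\set{0,\pm1}$. The indices $i$ for which its $i$th and $(i+1)$th coefficients are equal and nonzero have mutual distances greater than $4$.
\end{itemize}
\end{definition}

The choice $b^0=A-w^K$ suffices for parts (a) and (b) of Theorem \ref{t11}. Fix an initial polynomial $b^0$ and a multiple $M\ge 10\deg b^0$ of $L$, and put
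\begin{equation*}
p_u:=10^uM,\qquad s_u:=p_u+n_u,\qquad E:=\set{p_1,s_1,\ldots,p_m,s_m}.
\end{equation*}
The integer intervals $I_u:=[p_u,s_u]$ are called \emph{windows}. The uniqueness of decimal representations implies that
\begin{equation}\label{41}
\text{a sum of at most three elements of $E$ determines its terms.}
\end{equation}
Let $D$ be the set of positive differences of elements of $E$. It consists of multiples of $L$, and
\begin{equation}\label{42}
D\cap[1,K]=\set{n_1,\ldots,n_m}.
\end{equation}

Put $\beta:=(01)^{\infty}$, so that $\beta+A=01^{13}(01)^{\infty}$. Let $W_u$ be the word formed by the first $n_u$ digits of $\beta+A$, followed by the digit $1$. Let $P_u$ be obtained from $W_u$ by changing the digit of index $i_u$ from $1$ to $0$. We split $P_u-\overline{P_u}$ into the two polynomials
\begin{equation*}
Y_u:=A-w^{i_u}+w^{n_u}\quad\text{and}\quad X_u:=P_u-\overline{P_u}-Y_u.
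\end{equation*}
For $0\le i\le n_u$ the $i$th coefficient of $X_u$ is zero if $i$ is an exponent of $Y_u$, and it is $(-1)^{i+1}$ otherwise. For $e<u$ we put
\begin{equation*}
Y_{e,u}:=\eta(e,u)w^{i_u}+\delta(e,u)Y_u\quad\text{and}\quad X_{e,u}:=\delta(e,u)X_u.
\end{equation*}
Since $\eta(e,e+1)\ne-1$, their coefficients lie in $\set{0,\pm1}$.

Finally, let $y:=10^{m+2}M$, $y':=10y$ and $r_k:=10^ky'$, and choose $(g_k)$ as in Section \ref{s3}. We define
\begin{equation}\label{43}
\begin{split}
b:=b^0&+\sum_{e<u}w^{p_u-p_e}\bigl(Y_{e,u}-w^{-n_e}X_{e,u}\bigr)+\sum_{u=1}^m\eps_uw^{y-p_u}\\
&+\sum_{\alpha\in E}w^{y'-\alpha}+\sum_{k=1}^{\infty}w^{r_k}(\xi_k+\xi_k'w^{g_k})
\end{split}
\end{equation}
and $a:=\beta+b$. The first sum will force the branchings prescribed by the forest, and the other three will exclude all further branchings.

The summands in \eqref{43} have disjoint supports. Hence $a$ is a key sequence of the form \eqref{32}. It coincides with $\beta+A$ below the index $K$, and $a_K=-1$. \emph{From now on $\xi$ is typical and $q=q_a$.}

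Let $f_u$ be the part of $(w^{p_u}-w^{s_u})b$ with exponents greater than $s_u$. Since $n_u$ is even, we obtain the same series if we replace $b$ by $a$. An index is called \emph{occupied} if some $f_u$ has a nonzero coefficient there. An index $i$ is called \emph{exceptional} if $i$ and $i+1$ are occupied and lie outside the windows, and no $f_u$ has nonzero coefficients of opposite signs at $i$ and $i+1$.

\begin{lemma}\label{l42}\mbox{}

(a) For $e<u$ the restriction of $f_e$ to $I_u$ is
\begin{equation}\label{44}
w^{p_u}\bigl(\eta(e,u)w^{i_u}+\delta(e,u)(P_u-\overline{P_u})\bigr).
\end{equation}

(b) The coefficient of $f_u$ at $y$ is $\eps_u$. At every other index outside the windows at most one $f_u$ has a nonzero coefficient, and this coefficient is $\pm1$.
\smallskip

(c) Any two exceptional indices differ by more than $4$.
\end{lemma}

\begin{proof}
We multiply each summand of \eqref{43} by $w^{p_v}-w^{s_v}$. The contribution of $b^0$ lies within distance $M/5$ of $p_v$. That of the pair $(e,u)$ lies within distance $M/5$ of $p_v+p_u-p_e$. These centers are multiples of $M$, so that they may be treated one at a time. The last three sums of \eqref{43} contribute in ranges far from these centers and from each other.
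\smallskip

\emph{The center $p_u$.} By \eqref{41} there are two kinds of contributions here. The polynomial $b^0$ contributes only to $f_u$, at the indices $s_u+2,s_u+4,\ldots,s_u+12$ and at indices $\ge p_u+K$. For each $e<u$ the pair $(e,u)$ contributes to $f_e$ the polynomial
\begin{equation*}
w^{p_u}(Y_{e,u}+X_{e,u})-w^{p_u+n_e}Y_{e,u}-w^{p_u-n_e}X_{e,u}.
\end{equation*}
Its first term is \eqref{44}. Since each of $K,n_1,n_2,\ldots$ is ten times the next one, all the remaining pieces are separated from $I_u$ and from each other. The exponents of $Y_{e,u}$ are nonconsecutive, and the signs in $X_{e,u}$ depend only on parity. Hence exceptional indices occur only from $p_u+K$ on, where condition (ii) applies.
\smallskip

\emph{A center $C=p_v+p_u-p_e$ with $v\ne e$.} By \eqref{41}, $C$ determines $e$ and the unordered pair $u,v$. The series $f_v$ receives
\begin{equation*}
w^C(1-w^{n_v})Y_{e,u}-w^{C-n_e}(1-w^{n_v})X_{e,u}.
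\end{equation*}
If $v>e$ and $v\ne u$, then $f_u$ receives the same expression with $u$ and $v$ exchanged. There are no other contributions.

The exponents of $Y_{e,u}$ are distinct modulo $L$. They are congruent to elements of $\set{0,2,\ldots,12,i_u}$, and only $i_u$ may occur if $u\ne e+1$. Hence the $Y$-terms of the one or two contributions occupy distinct and nonconsecutive indices, with coefficients $\pm1$.

At most one of the contributions has an $X$-term; let it be the displayed one, so that $u=e+1$. This term is separated from the $Y$-terms, because $n_u=n_e/10$ and either $n_v\le n_e/10$ or $n_v\ge10n_e$. As $n_v$ is even, the coefficients of $(1-w^{n_v})X_u$ lie in $\set{0,\pm1}$. If $v<u$, then the two copies of $X_u$ are separated. If $v=u$, then they are adjacent and create one exceptional index. If $v>u$, then they cancel on $[n_v,n_u)$, except at the isolated indices $n_v+2,n_v+4,\ldots,n_v+12$ and $n_v+i_u$, and no exceptional index arises.
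\smallskip

\emph{The last three sums.} The first two of them occupy multiples of $L$ of the form $y+\alpha'-\alpha$ or $y'+\alpha'-\alpha$ with $\alpha,\alpha'\in E$. By \eqref{41} coincidences occur only for $\alpha=\alpha'$. The coefficient of $f_v$ is $\eps_v$ at $y$, and zero at $y'$.

The $k$th term of the last sum contributes only on $E+r_k$ and $E+r_k+g_k$. These two sets lie in $[r_k,3r_k]$, and they are disjoint because $g_k\notin D$. Since $E$ consists of multiples of $L$, the exceptional indices arising from this term are congruent to each other modulo $L$.
\end{proof}

The next lemma will restrict the distances between branchings.

\begin{lemma}\label{l43}
Let $p<p'$ be nonnegative integers, $u,v$ two vertices, and
\begin{equation*}
Q=(w^p-w^{p+n_v})\pm(w^{p'}-w^{p'+n_u}).
\end{equation*}
If all coefficients of $Qa$ beyond $\max\set{p+n_v,p'+n_u}$ lie in $\set{0,\pm1}$, then $u>v$ and $p'-p=p_u-p_v$.
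\end{lemma}

\begin{proof}
By translation we may assume that $p=p_v$. The hypothesis also holds for $Qb$. By (T1), for every $g\notin D$ and for both signs the coefficients of $(1\pm w^g)Q$ occur arbitrarily far out in $Qb$. Hence $Q$ satisfies \eqref{31}, so that it is a $D$-polynomial.

The four exponents $p_v,s_v,p',p'+n_u$ are distinct. For otherwise $Q$ would have a coefficient $\pm2$, or it would be a binomial whose exponents differ by $n_v\pm n_u$, contrary to \eqref{42}.

Let $\gamma$ be one of $p'$ and $p'+n_u$. Then $\gamma-p_v=\alpha_1-\alpha_2$ and $\gamma-s_v=\alpha_3-\alpha_4$ with elements $\alpha_1\ne\alpha_2$ and $\alpha_3\ne\alpha_4$ of $E$, so that
\begin{equation*}
p_v+\alpha_1+\alpha_4=s_v+\alpha_2+\alpha_3.
\end{equation*}
By \eqref{41} we have $\alpha_2=p_v$, or $\alpha_4=s_v$, or $\alpha_1=s_v$. Hence $\gamma$ belongs to $E$ or to $p_v+s_v-E$.

The two values of $\gamma$ cannot be $\alpha$ and $p_v+s_v-\alpha'$ with $\alpha,\alpha'\in E\setminus\set{p_v,s_v}$, because by \eqref{41} their difference would not belong to $E-E$. Thus both lie in $E$, or both lie in $p_v+s_v-E$. Since they differ by $n_u$, we have either $p'=p_u$, as claimed, or $p'=p_v+s_v-s_u$ with $u\ne v$.

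In the latter case we consider the indices $y'+p_v-s_u$ and $y'+s_v-s_u$. None of $s_u\pm n_v$, $s_v+n_u$, $p_v+n_u$ belongs to $E$. It follows from \eqref{43} that $(w^{p_v}-w^{s_v})b$ has the coefficients $1$ and $-1$ at these two indices, while $(w^{p'}-w^{p'+n_u})b$ has the coefficients $1$ and $1$. Hence $Qb$ has a coefficient $\pm2$ at one of them, a contradiction.
\end{proof}

\section{Numbers with finitely many expansions}\label{s5}

We keep the forest, the key sequence $a$ and the base $q$ of Section \ref{s4}, and we write $F:=F_a$. First we reduce the study of thin numbers to sequences of blocks.

\begin{lemma}\label{l51}
Every thin number in $\Sigma$ has the form $\ph(c)$ with a binary sequence $c$.
\end{lemma}

\begin{proof}
Let $U=0\cdots$ and $V=1\cdots$ be any two expansions of a thin number $x\in\Sigma$. By Lemmas \ref{l21} (b) and \ref{l23} (d), their first $L\ell$ digits can be continued to regular expansions of $x$. Since $\min D\ge L$, property (T2) gives
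\begin{equation}\label{51}
U-V\equiv\Theta(a)-1\pmod{z^{L\ell}}.
\end{equation}
As this holds for every choice of $U$ and $V$, neither of them branches at an index $0<i<L\ell$.

The sequence $\Theta(a)$ begins with $011010011$, so that $U_3=V_3$. Replacing $(U,V)$ by $(\overline V,\overline U)$ and $x$ by its reflection if necessary, we may assume that $U_3=V_3=0$. Then
\begin{equation*}
U=01101\,\gamma\gamma'\,11\cdots\quad\text{and}\quad V=10000\,\gamma\gamma'\,00\cdots
\end{equation*}
with two digits $\gamma,\gamma'$. If $\gamma'=1$, then $0111$ occurs in $U$ at the index $3$ or $5$. If $\gamma\gamma'=10$, then $1000$ occurs in $V$ at the index $5$. By Lemma \ref{l23} (e) we therefore have $\gamma=\gamma'=0$.

Now $\sigma^4U$ begins with $\theta(1)0$. Since $U$ does not branch, parts (b) and (a) of Lemma \ref{l23} show that its first $L\ell$ digits split into blocks $01$ and $10$. The same is true of $\Theta(a)$, and $U_i\ge\Theta(a)_i$ for $i<L\ell$ by \eqref{51}. Hence these digits coincide, and $U$ begins with $\Theta(01^{13}0)$. By Lemma \ref{l23} (b) the remainder after $\Theta(01^{12})$ belongs to $J_j$.

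Together with Lemma \ref{l23} (a), this shows that every thin number in $J_j$ has an expansion beginning with one or more blocks $\Theta(0)$, $\Theta(1)$, followed by a thin remainder in $J_j$. Since $\Sigma\subset J_j$, the lemma follows by iteration.
\end{proof}

For a binary sequence $c$ let $\mu(c)$ be the number of expansions of $\ph(c)$. We call $p$ a \emph{mark} of $c$ if $\Theta(c)$ branches at $p\ell$. Lemma \ref{l23} (c) has the following consequences.
\begin{itemize}
\item Every mark is the first index of a word $01^{13}$ or $10^{13}$.
\item The first index of a word $W_u$ or $\overline{W_u}$ is a mark, while the first index of a word $P_u$ or $\overline{P_u}$ is not.
\item If $0$ is not a mark, then $\mu(c)=\mu(\sigma c)$. If $c$ has no marks, then $\mu(c)=1$.
\end{itemize}

\begin{lemma}\label{l52}
Let $c$ be a binary sequence with $c_0=0$, and assume that $0$ is a mark.
\smallskip

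(a) If $\ph(c)$ is thin, then $c$ begins with some word $W_u$, and $d:=c-(1-w^{n_u})a$ is binary.
\smallskip

(b) If $c$ begins with $W_u$ and this sequence $d$ is binary, then
\begin{equation*}
\mu(c)=\mu(\sigma c)+\mu(\sigma^{n_u+1}d).
\end{equation*}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{l51} we may choose an expansion $V=1\cdots$ of $\ph(c)$ which has the form $\Theta(c')$ from its next branching on, if there is one. This expansion is regular. No word $0111$ or $1000$ starts in $V$ at a positive index, by Lemma \ref{l23} (e) and because $\Theta(c')$ has no three equal consecutive digits. By (T2) we have $V=\Theta(c)-QF$ for a $D$-polynomial $Q$ with lowest term $1$. In view of \eqref{21} this means that
\begin{equation}\label{52}
V=T(z)k(w)+\tau(z)d(w)+Q(w),\qquad k:=\frac{1-Q}{1-w},\quad d:=c-Qa.
\end{equation}
The $i$th block of length $\ell$ of $V$ begins with the digit $d_i+Q_i$. Its other digits are $d_i$ and $k_i-d_i$, and both expressions occur. Hence $d$ is binary and $k_i\in\set{0,1,2}$. If $k_i=0$, then $d_i=0$ and the block is $Q_i0^{\ell-1}$. If $k_i=2$, then $d_i=1$ and the block is $(1+Q_i)1^{\ell-1}$.

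We cannot have $Q=1$, for then $k=d=0$ and $c=a$, whereas $a_K=-1$. Let $n$ be the least positive exponent of $Q$. For $i<n$ we have $k_i=d_i=0$ and thus $c_i=a_i$. Therefore $n\le K$, and $n=n_u$ for some $u$ by \eqref{42}. Since $k_n=-Q_n>0$ and $d_n+Q_n\ge0$, we get $Q_n=-1$ and $d_n=1$. Hence $c_n=1+a_n-a_0=1$, so that $c$ begins with $W_u$.

If $Q$ had a next exponent $n'$, then $k_{n'}=1-Q_{n'}$ would be $0$ or $2$. The corresponding block of $V$ would be $10^{\ell-1}$ or $01^{\ell-1}$, which has been excluded. Thus $Q=1-w^{n_u}$.
\smallskip

(b) Put $n:=n_u$. The sequence $d$ begins with $0^n1$, and \eqref{52} with $Q=1-w^n$ defines the expansion
\begin{equation*}
V=1-w^n+w^n\Theta(\sigma^nd)
\end{equation*}
of $\ph(c)$. Its remainders at the indices $1,\ldots,n\ell$ are at most
\begin{equation*}
\ph(\sigma^nd)-\frac1q\le\ph_1(1^{\infty})-\frac1q=\frac{q}{q^2-1}-\frac1q<\frac1q.
\end{equation*}
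Using also Lemma \ref{l23} (c) we see that $V$ does not branch at any index $0<i<(n+1)\ell$. Hence exactly $\mu(\sigma^{n+1}d)$ expansions of $\ph(c)$ begin with $1$. By Lemma \ref{l23} (c), exactly $\mu(\sigma c)$ begin with $0$.
\end{proof}

In order to iterate this lemma we allow the indices of a sequence to run over an arbitrary half-line.

\begin{definition}
The \emph{family} of a binary sequence $c$ is the tree constructed as follows. Its first \emph{member} is $c$. Whenever a member $d$ contains $W_u$ or $\overline{W_u}$ with first index $p$, we adjoin the new member
\begin{equation*}
d-(w^p-w^{p+n_u})a\quad\text{or}\quad d+(w^p-w^{p+n_u})a,
\end{equation*}
respectively, restricted to the indices greater than $p+n_u$. We join $d$ to the new member by a \emph{link} of \emph{label} $u$ and \emph{time} $p$. The link is called \emph{positive} in the first case and \emph{negative} in the second. The family is \emph{proper} if all its members are binary and all their marks give rise to links.
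\end{definition}

By Lemma \ref{l52} and its reflected version, the family of $c$ is proper if $\ph(c)$ is thin. If the family of $c$ is proper and finite, then splitting it at the first mark we get by induction
\begin{equation}\label{53}
\mu(c)=\text{the number of members of the family of $c$.}
\end{equation}

We are going to show that, up to symmetry, these families are the following trees. For a vertex $v$ of the forest the \emph{model} $\mathcal M_v$ has the members $c^0$ and $c^u$, $v\le u\le v^*$. For each such $u$ it has one positive link of label $u$ and time $p_u$, leading from $c^{h(u)}$ to $c^u$. Here $h(v):=0$, and
\begin{equation*}
h(u):=
\begin{cases}
h(e)&\text{if $u$ is the first child of $e$,}\\
e&\text{if $u$ is the second child of $e$.}
\end{cases}
\end{equation*}
The number of members is the weight of $v$. Binary sequences realizing the model must satisfy the equations
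\begin{equation}\label{54}
c^{h(e)}-c^e=f_e\quad\text{at all indices greater than $s_e$,}\qquad v\le e\le v^*.
\end{equation}

\begin{lemma}\label{l53}
Let $u>v$. Consider the equations \eqref{54} with $e<u$ on the window $I_u$, the unknowns being binary words.
\smallskip

(a) If $u\le v^*$, then a solution is obtained by giving the word $W_u$ to $c^{h(u)}$, the word $\overline{P_u}$ to $c^{u-1}$, and the word $P_u$ to all other members involved. It is unique if $u>v+1$. If $u=v+1$, then the only other solution is $(c^0,c^v)=(P_u,\overline{W_u})$.
\smallskip

(b) If $u=v^*+1$ is not a root, then the unique solution gives $\overline{P_u}$ to $c^{u-1}$ and $P_u$ to all other members.
\smallskip

(c) In the remaining cases $f_v,\ldots,f_{v^*}$ vanish on $I_u$.
\end{lemma}

\begin{proof}
The links involved form a tree, and $c^{u-1}$ is a leaf of this tree in cases (a) and (b). Hence the solution is unique at every index where one of the series $f_e$ has a nonzero coefficient.

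(a) We have $h(u)\ne u-1$. Furthermore, for $v\le e<u$ we have $\eta(e,u)=1$ exactly when $h(e)=h(u)$, and $\eta(e,u)=-1$ exactly when $e=h(u)$. Hence \eqref{44} shows that the given words form a solution.

The series $f_{u-1}$ has nonzero coefficients at all indices of $I_u$, except at $p_u+i_u$ when $u$ is the first child of $u-1$. If in this case $u-1\ne v$, then the parent $e$ of $u-1$ satisfies $e\ge v$ and $\eta(e,u)\ne0$, so that $f_e$ has a nonzero coefficient at $p_u+i_u$. If $u-1=v$, then the common digit of $c^0$ and $c^v$ at this index is free.

(b), (c) If $u>v^*$, then $u$ is not a descendant of any $e\in[v,v^*]$, so that $\eta(e,u)=0$. We conclude by using \eqref{44}.
\end{proof}

\begin{lemma}\label{l54}
If a thin number has more than one expansion, then the number of its expansions is the weight of some vertex.
\end{lemma}

\begin{proof}
We pass to the remainder at the first branching, and we reflect it if necessary. By Lemmas \ref{l51} and \ref{l52} we may then assume that our number is $\ph(c)$, where $c$ begins with some word $W_v$. We let the indices of $c$ start at $p_v$. The family of $c$ is proper, and its \emph{initial link} has label $v$ and time $p_v$.
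\medskip

\emph{First step. Every link of label $u$ has time $p_u$.} Two links with a common member have different times. Up to sign, the difference of their other two members has the form $Qa$ of Lemma \ref{l43}, and its coefficients lie in $\set{0,\pm1}$. The claim therefore propagates from the initial link to the whole family.

In particular, all other links have labels greater than $v$. The two ends of a link of label $u$ differ by $\pm f_u$, according to its sign.
\medskip

\emph{Second step. The two ends of the initial link cannot both have links of the same label $u>v$ and the same sign.} Indeed, $f_u$ has a nonzero coefficient at $y$, and all members are binary. The two ends would therefore have the same digit at $y$. But these digits differ by $\eps_v$.
\medskip

\emph{Third step. We may assume that the links of labels at most $v^*$ are exactly those of $\mathcal M_v$.} Denote the ends of the initial link by $c^0$ and $c^v$. All other times exceed $s_v$, so that we may now restrict $c^0$ to the indices greater than $s_v$. We are free to reflect all members and to exchange the names $c^0$ and $c^v$ at the same time. This preserves the equation $c^0-c^v=f_v$ and the first two steps, and it reverses the signs of all other links. If $v<v^*$, then it exchanges the two solutions of Lemma \ref{l53} (a) on $I_{v+1}$. We may thus assume that the first of them occurs.

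Suppose that the claim holds for the labels smaller than $u$, where $v<u\le v^*$. The members defined at the index $p_u$ are $c^0,c^v,\ldots,c^{u-1}$. By Lemma \ref{l53} (a) only $c^{h(u)}$ has a mark there, and its link is positive. The claim follows by induction.
\medskip

\emph{Fourth step. There are no other links.} Otherwise let $u>v^*$ be the smallest further label. Then some member of $\mathcal M_v$ has the word $W_u$ or $\overline{W_u}$ on $I_u$. This is impossible in case (b) of Lemma \ref{l53}. In case (c) all members of $\mathcal M_v$ have the same word on $I_u$, contradicting the second step.

The lemma now follows from \eqref{53}.
\end{proof}

\begin{lemma}\label{l55}
The weight of every vertex $v$ belongs to $\NN(q)$.
\end{lemma}

\begin{proof}
We construct a solution of \eqref{54}, where $c^0$ is defined at the indices $\ge p_v$ and $c^u$ at the indices $>s_u$. On $I_v$ we put $c^0=W_v$. On the windows of parts (a) and (b) of Lemma \ref{l53} we use the first solution given there. We call all these windows \emph{active}. At any other index $i$ we proceed as follows, using Lemmas \ref{l42} (b) and \ref{l53} (c).
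\begin{itemize}
\item If $f_v,\ldots,f_{v^*}$ all vanish at $i$, then every member receives the $i$th digit of $(0011)^{\infty}$.
\item If $i\ne y$ and one of them, say $f_e$, does not vanish at $i$, then we give the digit $1$ to the members on one side of the link $e$ and the digit $0$ to those on the other side. The sides are chosen according to the sign of the coefficient.
\item If $i=y$, then we give the digit $(1+\eps_e)/2$ to $c^{h(e)}$ and the digit $(1-\eps_e)/2$ to $c^e$. This is consistent by the definitions of $\eps_e$ and $h$.
\end{itemize}
The resulting binary sequences satisfy \eqref{54}.

Outside the active windows no member has nine equal consecutive digits. Indeed, such a run would contain indices $i,i+1,i+4,i+5$ at which $(0011)^{\infty}$ has the other digit. These indices would be occupied and would lie outside all windows. Two coefficients of opposite signs of the same series $f_e$ produce different digits in every member. Hence $i$ and $i+4$ would be exceptional, contrary to Lemma \ref{l42} (c).

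In each of the words $W_u$, $P_u$, $\overline{P_u}$ the first run of equal digits has length $1$, the second has length $13$, the last has length $2$, and the others have length at most $3$. A run crossing an end of an active window thus has length at most $10$. Consequently a mark can occur only at the first index of an active window, and it occurs there exactly in the member carrying $W_u$. The family of $c^0$ is therefore proper and equal to $\mathcal M_v$, and we conclude by \eqref{53}.
\end{proof}

The number $0$ has a unique expansion, and almost every number has a continuum of expansions \cite{S1}. Hence the last two lemmas yield
\begin{equation}\label{55}
\NN(q)=\set{1}\cup\set{v^*-v+2\ :\ 1\le v\le m}\cup\set{2^{\aleph_0}}
\end{equation}
for every forest, every $j\ge3$, every initial polynomial and every typical $\xi$. It remains to make suitable choices.

\begin{proof}[Proof of Theorem \ref{t11}]
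(b) Choose a forest by Lemma \ref{l41}, and take $b^0=A-w^K$. Then \eqref{55} becomes \eqref{11}. By Lemma \ref{l32} there is a continuum of typical parameters. By Lemma \ref{l22} they give distinct bases, and these lie in any prescribed right neighborhood of $q_{KL}$ if $j$ is large.
\smallskip

(a) The condition is necessary by Lemma \ref{l21} (a). It is sufficient by (b) if $S\ne\set{1}$. For $S=\set{1}$ we may take any base below the golden ratio \cite{EJK}.
\smallskip

(c) Let $m$ be the number of vertices of the forest chosen for $S$, and fix $j$. We first apply our construction to the forest of $m$ isolated vertices, with $b^0=A-w^K$. We obtain a series $b$ and a base $q'$, and $\NN(q')=\set{1,2,2^{\aleph_0}}$ by \eqref{55}.

Let $b^{(k)}$ be the part of $b$ of degree less than $r_k$. By (T1) its degree tends to infinity. Since the gap in $b$ before $r_k$ is longer than $n_1$, the polynomial $(1-w^{n_u})b^{(k)}$ is a truncation of
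\begin{equation*}
(1-w^{n_u})b=A+w^{-p_u}f_u.
\end{equation*}
For this forest $\eta$ and $\delta$ vanish identically, so that $f_u$ vanishes on all windows. Parts (b) and (c) of Lemma \ref{l42} now show that $b^{(k)}$ is an initial polynomial.

The notion of an initial polynomial depends only on $m$. We may therefore apply the construction to the forest chosen for $S$, with $b^0=b^{(k)}$. This gives bases satisfying \eqref{11}, whose key sequences agree with $\beta+b$ up to the index $\deg b^{(k)}$. By Lemma \ref{l22} these bases converge to $q'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S. Baker, G. Bender, \emph{On finitely many base $q$ expansions}, arXiv:2501.09582.

\bibitem{BS} S. Baker, N. Sidorov, \emph{Expansions in non-integer bases: lower order revisited}, Integers 14 (2014), Paper A57.

\bibitem{EHJ} P. Erd\H os, M. Horv\'ath, I. Jo\'o, \emph{On the uniqueness of the expansions $1=\sum q^{-n_i}$}, Acta Math. Hungar. 58 (1991), 333--342.

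\bibitem{EJ} P. Erd\H os, I. Jo\'o, \emph{On the number of expansions $1=\sum q^{-n_i}$}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 35 (1992), 129--132.

\bibitem{EJK} P. Erd\H os, I. Jo\'o, V. Komornik, \emph{Characterization of the unique expansions $1=\sum_{i=1}^{\infty}q^{-n_i}$ and related problems}, Bull. Soc. Math. France 118 (1990), 377--390.

\bibitem{GP} S. G\l\k{a}b, F. Prus-Wi\'sniowski, \emph{Achievement sets -- current results and open problems}, arXiv:2512.17285.

\bibitem{GS} P. Glendinning, N. Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. 8 (2001), 535--543.

\bibitem{KK} V. Komornik, D. Kong, \emph{Bases in which some numbers have exactly two expansions}, J. Number Theory 195 (2019), 226--268.

\bibitem{KL} V. Komornik, P. Loreti, \emph{Unique developments in non-integer bases}, Amer. Math. Monthly 105 (1998), 636--639.

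\bibitem{KY} D. Kong, Y. Yao, \emph{On a kind of self-similar sets with complete overlaps}, arXiv:2005.03280.

\bibitem{S1} N. Sidorov, \emph{Almost every number has a continuum of $\beta$-expansions}, Amer. Math. Monthly 110 (2003), 838--842.

\bibitem{S2} N. Sidorov, \emph{Expansions in non-integer bases: lower, middle and top orders}, J. Number Theory 129 (2009), 741--754.

\bibitem{So} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H os problem)}, Ann. of Math. (2) 142 (1995), 611--625.

\bibitem{ZK} Y. Zou, D. Kong, \emph{On a problem of countable expansions}, J. Number Theory 158 (2016), 134--150.

\end{thebibliography}

\end{document}
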